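\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\g}{{\gamma}}
\newcommand{\s}{{\sigma}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\oW}{{\overline W}}
\newcommand{\Ind}{{\mathbf 1}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[An inversion formula]{An inversion formula for higher rank Cuntz--Krieger algebras}
\author{Claude}
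\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L35; secondary 46L05, 46L55, 51E24.}
\keywords{$C^*$-algebra, completely positive approximation, affine building}

\begin{abstract}
Robertson and Steger proved that their higher rank Cuntz--Krieger algebras are simple,
purely infinite and nuclear. We deduce all three properties from one elementary formula,
which recovers an element of the algebra from its matrix coefficients in any nonzero
representation. The argument needs no gauge action, AF core, conditional expectation or groupoid.
We then obtain their crossed product decomposition and their description of
$C(\Om)\rtimes\G$ for a group acting on an $\wt A_2$ building, where a counting argument
takes the place of the Howe--Moore theorem.
\end{abstract}

\maketitle

\section*{Introduction}

There are two parts to this paper. The first concerns the $C^*$-algebra $\cA$ which
\textsc{G. Robertson} and \textsc{T. Steger} \cite{rs} attach to $r$ transition matrices
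satisfying the conditions (H0)--(H3) below. We give a short proof of their main result:
\emph{$\cA$ is simple, purely infinite and nuclear, and $\cA\otimes\cK$ is a crossed product
of an AF algebra by $\ZZ^r$} \cite[5.9, 5.11, 6.3, 6.4]{rs}.
The first three assertions (Theorems~\ref{simple} and~\ref{pi}) are read off from a formula
\begin{equation}\label{formula}
x=\lim_{n\to\infty}\frac1{n^r}\sum_{u,v}f(y_u^*xy_v)\,s_{u,v},\qquad x\in\cA .
\end{equation}
Here the $s_{u,v}$ are the generators of $\cA$, the sum is finite, the $y_u$ are particular
generators depending on $n$, and $f$ is \emph{any} state taking the value $1$ on a fixed projection.
If $f$ vanishes on an ideal, the formula says that the ideal is zero.
The fourth assertion (Theorem~\ref{cross}) is deduced from simplicity.

The second part (Section~\ref{buildings}) deals with the application that motivated \cite{rs}.
If a type rotating group $\G$ acts freely, with finitely many orbits, on the vertices of an
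$\wt A_2$ building with boundary $\Om$, then $C(\Om)\rtimes\G$ is one of the algebras $\cA$
(Theorem~\ref{boundary}). The hard step in \cite{rs} is (H2). It is derived there from the
Howe--Moore theorem for lattices in characteristic zero, and announced in general. A combinatorial
proof for vertex transitive groups is the subject of \cite{rs2}. We prove the general case in half a page.

The proof of simplicity in \cite{rs} follows the plan of \textsc{J. Cuntz} and \textsc{W. Krieger} \cite{c,ck}.
One constructs an action of $\TT^r$, identifies its fixed point algebra as an AF algebra, shows that
representations are isometric there, and compares an element with its image under the faithful
conditional expectation. Nuclearity comes separately, from the crossed product decomposition.
\textsc{A. Kumjian} and \textsc{D. Pask} \cite{kp} extended the theory to higher rank graphs by means of
groupoids. The most direct proofs of simplicity known to us, in \cite{rsy}, \cite{ls} and
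\cite[Section 6]{hrsw}, also apply to higher rank graphs and keep to the plan of Cuntz and Krieger.
Other routes to uniqueness theorems go through an abelian subalgebra \cite{sw,bnr}.

Formula \eqref{formula} combines two known ideas. One is to make words orthogonal by appending a
nonperiodic word. This goes back to \cite{c}, and we use it in the form given by \textsc{P. Lewin} and
\textsc{A. Sims} \cite{ls}. The other is F{\o}lner averaging, as in the proof that amenable groups have nuclear
$C^*$-algebras \cite[Section 2.6]{bo}. Matrix algebras indexed by the words whose shapes lie in a box were used by
\textsc{W. Winter} and \textsc{J. Zacharias} \cite[Section 7]{wz}, and in higher rank in \cite{rss}.
Those papers compress the Toeplitz algebra, and use nuclearity to lift elements to it. Our observation is that
the nonperiodic word lets the compression take place inside $\cA$, so that a single computation
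proves nuclearity and also controls ideals and hereditary subalgebras.

We use the notation of \cite{rs}. Let $A$ be a finite set and let $M_1,\dots,M_r$ be $A\times A$ matrices with
entries in $\{0,1\}$. Order $\ZZ^r$ coordinatewise, with standard basis $e_1,\dots,e_r$ and positive cone $\ZZ^r_+$.
A \emph{word} of \emph{shape} $\s(w)=m\in\ZZ^r_+$ is a function $w$ from $[0,m]=\{l\,;\,0\le l\le m\}$ to $A$ such that
$M_j(w(l+e_j),w(l))=1$ whenever both letters are defined. It goes \emph{from} $o(w)=w(0)$ \emph{to} $t(w)=w(m)$.
It is \emph{$k$-periodic} if $w(l+k)=w(l)$ whenever both letters are defined. Write $W_m$ for the set of words of
shape $m$. The hypotheses are these.

\begin{description}
\item[(H0)] No $M_j$ is zero.
\item[(H1)] If $u\in W_m$, $v\in W_n$ and $t(u)=o(v)$, then exactly one word $uv\in W_{m+n}$ restricts to $u$ on
$[0,m]$ and to the translate of $v$ on $m+[0,n]$.
\item[(H2)] The directed graph on $A$, with an edge from $a$ to $b$ whenever some $M_j(b,a)=1$, is strongly connected.
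\item[(H3)] For each nonzero $k\in\ZZ^r$, some word fails to be $k$-periodic.
\end{description}

Let $D$ be a nonempty finite or countable set, with a map $\delta:D\to A$. A \emph{decorated word} is a pair
$u=(d,w)$ with $o(w)=\delta(d)$. Put $o(u)=d$, $t(u)=t(w)$, $\s(u)=\s(w)$ and $uz=(d,wz)$. Let $\oW$ be the set of
decorated words and $\oW_m$ the set of those of shape $m$, and identify $\oW_0$ with $D$. Sums over words $z$ are
always restricted to those $z$ for which the products shown exist. The algebra $\cA=\cA_D$ is the universal
$C^*$-algebra with generators $s_{u,v}$, for $u,v\in\oW$ with $t(u)=t(v)$, and relations
\begin{subequations}\label{rel}
\begin{align}
s_{u,v}^*&=s_{v,u},\label{rela}\\
s_{u,v}s_{v,w}&=s_{u,w},\label{relb}\\
s_{u,v}&=\sum_{z\in W_{e_j}}s_{uz,vz}\qquad(1\le j\le r),\label{relc}\\
s_{d,d}s_{d',d'}&=0\qquad(d,d'\in D,\ d\ne d').\label{reld}
\end{align}
\end{subequations}
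Conditions (H0)--(H3) are in force in Sections~\ref{words}--\ref{crossed}. We fix $d_0\in D$ and write
$p=s_{d_0,d_0}$.

\section{Words and generators}\label{words}

The three routine lemmas of this section are essentially in \cite[Sections 3 and 5]{rs}. We include their proofs.
By (H1), the product of words is associative, and each word of shape $m+n$ is in just one way the product of a word of
shape $m$ and a word of shape $n$.

\begin{lemma}\label{nonperiodic}
Let $a,b\in A$ and let $K\subset\ZZ^r\setminus\{0\}$ be finite. There is a word from $a$ to $b$ which is not
$k$-periodic for any $k\in K$.
\end{lemma}

\begin{proof}
The edges in (H2) are words, so by multiplying them we can join any letter to any other. For each $k\in K$ take a word
which is not $k$-periodic, and join these words up into a single word from $a$ to $b$.
\end{proof}

\begin{lemma}\label{products}
For every $m\in\ZZ^r_+$,
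\begin{equation}\label{expand}
s_{u,v}=\sum_{z\in W_m}s_{uz,vz}.
\end{equation}
If $m\ge\s(v)$ and $m\ge\s(v')$, then
\begin{equation}\label{multiply}
s_{u,v}s_{v',u'}=\sum_{z,z';\ vz=v'z'\in\oW_m}s_{uz,u'z'}.
\end{equation}
In particular the generators span a dense subspace of $\cA$.
\end{lemma}

\begin{proof}
Iterating \eqref{relc} gives \eqref{expand}. The projections $s_{dz,dz}$, $z\in W_m$, therefore add up to the projection
$s_{d,d}$, and so are mutually orthogonal. By \eqref{reld}, all the $s_{v,v}$ with $v\in\oW_m$ are mutually orthogonal.
Together with \eqref{relb}, this proves \eqref{multiply} when $\s(v)=\s(v')=m$. Expanding both factors by
\eqref{expand} reduces the general case to this one.
\end{proof}

\begin{lemma}\label{full}
The algebra $\cA$ is nonzero, and $p$ lies in no proper closed ideal.
\end{lemma}

\begin{proof}
Define infinite words, and infinite decorated words, by using $\ZZ^r_+$ in place of $[0,m]$. They exist:
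Lemma~\ref{nonperiodic} with $K=\{(1,\dots,1)\}$ gives a word $z$ from $\delta(d_0)$ to itself with
$\s(z)\ge(1,\dots,1)$, and we may form $d_0zzz\cdots$. By (H1), applied to finite pieces, we can multiply $u\in\oW$ by
any infinite word $\xi$ with $\xi(0)=t(u)$, and for each $m$ every infinite decorated word is uniquely of the form $u\xi$
with $u\in\oW_m$. Hence the partial bijections $v\xi\mapsto u\xi$ define partial isometries, on the $\ell^2$ space of the
infinite decorated words, which satisfy \eqref{rel} and are not all zero.

If $z$ is a word from $\delta(d_0)$ to $t(u)$, then $s_{u,v}=s_{u,d_0z}\,p\,s_{d_0z,v}$ by \eqref{multiply}.
This proves the second assertion.
\end{proof}

\section{The inversion formula}\label{inversion}

Write $D$ as the union of finite sets $D_1\subseteq D_2\subseteq\cdots$ containing $d_0$. Call a generator $s_{u,v}$
\emph{$n$-small} if $o(u),o(v)\in D_n$ and $\s(u),\s(v)\le(n,\dots,n)$. Each generator is $n$-small for all large $n$.

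Fix an integer $n\ge1$. The objects $B$, $X_a$, $w_a$ and $y_u$ which we now define depend on it.
Let $B=\{n,\dots,2n-1\}^r$, and for $a\in A$ consider the finite set
$$X_a=\{u\in\oW\,;\ o(u)\in D_n,\ \s(u)\in B,\ t(u)=a\}.$$
By Lemma~\ref{nonperiodic} there is a word $w_a$ from $a$ to $\delta(d_0)$ which is not $k$-periodic for any $k$ with
$0<\max_j|k_j|\le3n$. No compatibility between the words $w_a$ is required. For every $u\in\oW$ with $t(u)=a$, put
$$y_u=s_{uw_a,d_0}.$$

\begin{lemma}\label{coefficients} Let $a\in A$.
\begin{enumerate}
\item If $t(u)=t(v)=a$ and $\s(u),\s(v)\le(3n,\dots,3n)$, then $y_u^*y_v$ equals $p$ for $u=v$ and $0$ for $u\ne v$.
\item If $s_{u,v}$ is $n$-small and $u',v'\in X_a$, then
$$y_{u'}^*s_{u,v}y_{v'}=\begin{cases}
p&\text{if $u'=uz$ and $v'=vz$ for some word $z$},\\
0&\text{otherwise}.\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Relation \eqref{relb} gives $y_u^*y_u=p$. If $y_u^*y_v\ne0$, then $uw_az=vw_az'$ for some $z,z'$, by \eqref{multiply}.
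This word contains copies of $w_a$ starting at $\s(u)$ and at $\s(v)$, so $w_a$ is $(\s(u)-\s(v))$-periodic.
Thus $\s(u)=\s(v)$, and then $u=v$.

(2) We have $\s(v)\le\s(v')$. So \eqref{multiply}, with $m=\s(v'w_a)$, shows that $s_{u,v}y_{v'}=y_{uz}$ if $v'=vz$, and that
$s_{u,v}y_{v'}=0$ if $v'$ is not of this form. In the first case apply (1) to $u'$ and $uz$.
\end{proof}

Let $f$ be any state of $\cA$ with $f(p)=1$. Such states exist, since $p\ne0$ by Lemma~\ref{full}.
Let $\cM_n$ be the direct sum, over $a\in A$, of the algebras of complex $X_a\times X_a$ matrices. Define
$\phi_n:\cA\to\cM_n$ and $\psi_n:\cM_n\to\cA$ by
$$\phi_n(x)=\bigoplus_{a\in A}\big[f(y_u^*xy_v)\big]_{u,v\in X_a},\qquad
\psi_n(c)=\frac1{n^r}\sum_{a\in A}\ \sum_{u,v\in X_a}c_{u,v}\,s_{u,v}.$$
The next result is the precise form of \eqref{formula}.

\begin{proposition}\label{invert}
The maps $\phi_n$ and $\psi_n$ are completely positive contractions, and $\|\psi_n\phi_n(x)-x\|\to0$ for every $x\in\cA$.
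\end{proposition}

\begin{proof}
Let $\pi$ be the GNS representation of $f$, with cyclic vector $\eta$. By Lemma~\ref{coefficients}(1) the vectors
$\pi(y_u)\eta$, $u\in X_a$, are orthonormal, and the $a$-th summand of $\phi_n(x)$ is the compression of $\pi(x)$ to their span.
So $\phi_n$ is a completely positive contraction.

On the $a$-th summand, $\psi_n(c)=n^{-r}RcR^*$, where $R$ is the row $(s_{u,u_0})_{u\in X_a}$ for any fixed $u_0\in X_a$.
So $\psi_n$ is completely positive. It is contractive because, by \eqref{expand},
$\psi_n(1)$ is the projection $\sum_{d\in D_n}s_{d,d}$.

It is now enough to check convergence on generators. Suppose that $s_{u,v}$ is $n$-small, and put $k=\s(u)-\s(v)$.
The cubes $B-\s(u)$ and $B-\s(v)$ lie in $\ZZ^r_+$, and their intersection $J$ has $\prod_j(n-|k_j|)$ points.
By Lemma~\ref{coefficients}(2) and \eqref{expand},
$$\psi_n\phi_n(s_{u,v})=\frac1{n^r}\sum_{m\in J}\ \sum_{z\in W_m}s_{uz,vz}
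=\prod_{j=1}^r\Big(1-\frac{|k_j|}{n}\Big)\,s_{u,v},$$
which tends to $s_{u,v}$.
\end{proof}

\section{Simplicity, nuclearity and pure infiniteness}\label{consequences}

\begin{theorem}\label{simple}
The algebra $\cA$ is simple and nuclear.
\end{theorem}

\begin{proof}
Let $I$ be a proper closed ideal. By Lemma~\ref{full}, the image of $p$ in $\cA/I$ is a nonzero projection, so we may choose
$f$ to vanish on $I$. If $x\in I$, then $\phi_n(x)=0$ for all $n$, and $x=0$ by Proposition~\ref{invert}.

The same proposition says that $\cA$ has the completely positive approximation property, which is
nuclearity \cite[Theorem 3.8.7]{bo}.
\end{proof}

\begin{theorem}\label{pi}
The algebra $\cA$ is purely infinite: for each nonzero $h\ge0$ in $\cA$ there is an infinite projection in
$\overline{h\cA h}$.
\end{theorem}

\begin{proof}
Let $z$ be a word of nonzero shape from $\delta(d_0)$ to itself. For large $n$, Lemma~\ref{coefficients}(1) shows that
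$y_{d_0}$ and $y_{d_0z}$ are isometries in $p\cA p$ with orthogonal ranges. Thus $p$ is infinite.

Assume that $\|h\|=1$. Take $n$ so large that $\|\psi_n\phi_n(h)\|>1/2$ and that $\|h-x\|<1/4$ for some linear
combination $x$ of $n$-small generators. Some summand of the positive element $\phi_n(h)$ then has an eigenvalue $\lambda>1/2$.
Let $(c_u)_{u\in X_a}$ be a corresponding unit eigenvector and put $y=\sum_uc_uy_u$, so that $f(y^*hy)=\lambda$.
By Lemma~\ref{coefficients}, $y^*y=p$ and $y^*xy=\mu p$ for a scalar $\mu$. Hence $\|y^*hy-\mu p\|<1/4$, and applying
$f$ gives $|\mu|>\lambda-1/4>1/4$. It follows that $b=y^*hy$ is invertible in $p\cA p$. The element
$V=h^{1/2}yb^{-1/2}$ satisfies $V^*V=p$, so $VV^*$ is an infinite projection in $\overline{h\cA h}$.
\end{proof}

\section{The stable algebra as a crossed product}\label{crossed}

Let $\cK$ be the algebra of compact operators on $\ell^2(\ZZ^r)$, with matrix units $E_{i,j}$, and let $T_l$ be the unitary of
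translation by $l$. The AF algebra below is a concrete version of the skew product algebra of \cite[Section 5]{kp}, rather than
the model built in \cite{rs}.

\begin{theorem}\label{cross}
There is an AF algebra $\cE$, with an action of $\ZZ^r$, such that $\cA\otimes\cK\cong\cE\rtimes\ZZ^r$.
\end{theorem}

\begin{proof}
For $k\in\ZZ^r$ put $g^k_{u,v}=s_{u,v}\otimes E_{k-\s(u),k-\s(v)}$. By Lemma~\ref{products}, the product
$g^k_{u,v}g^k_{v',u'}$ equals $g^k_{u,u'}$ if $v=v'$ and is zero otherwise, and
\begin{equation}\label{gexpand}
g^k_{u,v}=\sum_{z\in W_m}g^{k+m}_{uz,vz}\qquad(m\in\ZZ^r_+).
\end{equation}
So any finitely many of these elements lie in a finite dimensional $C^*$-algebra spanned by elements $g^k_{u,v}$ with a
common $k$. The closed span $\cE$ of all the $g^k_{u,v}$ is therefore an AF algebra. Conjugation by $1\otimes T_l$ sends
$g^k_{u,v}$ to $g^{k+l}_{u,v}$, and so defines an action of $\ZZ^r$ on $\cE$. Let $U^l$ be the canonical unitary multipliers of
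$\cE\rtimes\ZZ^r$, and let $\theta:\cE\rtimes\ZZ^r\to\cA\otimes\cK$ be the homomorphism $gU^l\mapsto g(1\otimes T_l)$.

For $i,j\in\ZZ^r$ put
$$S_{(u,i),(v,j)}=U^{i+\s(u)}\,g^0_{u,v}\,U^{-j-\s(v)}.$$
Then $\theta(S_{(u,i),(v,j)})=s_{u,v}\otimes E_{i,j}$, so $\theta$ is onto. Regard the pairs $(u,i)$ as words decorated by
$D\times\ZZ^r$, with $(d,i)\mapsto\delta(d)$. The elements $S_{(u,i),(v,j)}$ satisfy \eqref{rel}: the first two relations are
clear, the third is \eqref{gexpand}, and the fourth holds because $S_{(d,i),(d,i)}=s_{d,d}\otimes E_{i,i}\in\cE$.
Every $g^k_{u,v}U^l$ is one of these elements, so $\cE\rtimes\ZZ^r$ is a quotient of $\cA_{D\times\ZZ^r}$.
It is thus simple, by Theorem~\ref{simple}, and $\theta$ is injective.
\end{proof}

\section{Groups acting on buildings of type $\wt A_2$}\label{buildings}

Let $\cB$ be a thick, locally finite building of type $\wt A_2$, with its complete system of apartments.
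Its vertices have types in $\ZZ/3\ZZ$, and a simplicial map is \emph{type rotating} if it adds a constant to all types.
Let $\G$ be a group of type rotating automorphisms whose action on the vertices is free and has finitely many orbits.

As a model apartment $\fa$ take the plane with vertex set $\ZZ^2$, the vertex $l$ having type $l_1-l_2$, and with chambers
$$C_l=l+\{0,e_1,e_2\},\qquad C'_l=l+\{e_1,e_2,e_1+e_2\}.$$
Let $\ft=C_0\cup C_0'$, let $\fp_m=\bigcup_{0\le l\le m}(l+\ft)$, and let $\fa_+=\bigcup_m\fp_m$.
A \emph{chart} is a type rotating isomorphism of $\fa$ onto an apartment, and a \emph{sector} is the image of $\fa_+$ under a chart.
The boundary $\Om$ consists of the classes of sectors, two sectors being equivalent if they share a subsector.
Call a type rotating map from a union of chambers of $\fa$ into $\cB$ \emph{unfolded} if adjacent chambers have distinct images.
We use the following textbook facts \cite[Chapters 3 and 9]{ron}.

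\begin{description}
\item[(B1)] $\cB$ is connected, and for some $q\ge2$ the link of each vertex is the incidence graph of a projective plane of order $q$.
Each edge lies in $q+1$ chambers.
\item[(B2)] An unfolded map on a minimal gallery of $\fa$ extends to a chart, and is determined on that gallery by its values on the first
and last chambers. (A gallery of reduced type lies in an apartment, and is determined by its type and its ends.)
\item[(B3)] A map on $\fa_+$ which agrees with some chart on each $\fp_m$ extends to a chart. For each vertex $x$ and each
$\omega\in\Om$, exactly one such map $\omega_x$ sends $0$ to $x$ and has its image in the class $\omega$.
\end{description}

The subshift is defined as in \cite[Section 7]{rs}. Let $\fP_m$ be the set of type rotating isometries $\fp_m\to\cB$, and call the
elements of $\fP_0$ \emph{tiles}. Each $P\in\fP_m$ has tiles $P_l=P(l+\cdot)|_\ft$ for $0\le l\le m$. Put $o(P)=P_0$ and $t(P)=P_m$.
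If $m=e_j$, say that $t(P)$ is a \emph{$j$-successor} of $o(P)$, and $o(P)$ a \emph{$j$-predecessor} of $t(P)$.
Let $A=\G\backslash\fP_0$, and let $M_j(b,a)=1$ precisely when one, and hence every, tile in $a$ has a $j$-successor in $b$.
Each $P\in\fP_m$ then \emph{spells} the word $l\mapsto\G P_l$. Fix a vertex $O$, let $D$ be the set of tiles $i$ with $i(0)=O$, and
let $\delta(i)=\G i$. Since $\G$ acts freely,
\begin{equation}\label{free}
\text{tiles in one orbit which agree at a vertex of $\ft$ are equal.}
\end{equation}

The first two lemmas use the gallery argument of \cite[Lemma 7.1]{rs}.

\begin{lemma}\label{glue}
Every unfolded map on $\fp_m$ extends to a chart, and so belongs to $\fP_m$. If $P\in\fP_m$, $Q\in\fP_n$ and $t(P)=o(Q)$, then exactly
one $PQ\in\fP_{m+n}$ restricts to $P$ on $\fp_m$ and to the translate of $Q$ on $m+\fp_n$.
\end{lemma}

\begin{proof}
An increasing lattice path $0,l,\dots,m$ gives a gallery $C_0,C_0',C_l,C_l',\dots,C_m,C_m'$. The walls of $\fa$ are the integer level
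lines of the two coordinates and of their sum, and the gallery crosses them only in the increasing direction. It is therefore minimal.
Such galleries cover $\fp_m$, so by (B2) an unfolded map on $\fp_m$ is determined by its values on $C_0$ and $C_m'$. It agrees with a
chart on one of the galleries, and hence everywhere.

For the second assertion take a lattice path from $0$ to $m+n$ through $m$. Together $P$ and $Q$ define an unfolded map on its
gallery, and this extends to a chart. The uniqueness just proved shows that the chart restricts to $P$ and $Q$, and that $PQ$ is unique.
\end{proof}

\begin{lemma}\label{lift}
Given $w\in W_m$ and a tile $i$ in the orbit $o(w)$, exactly one $P\in\fP_m$ spells $w$ and has $o(P)=i$.
\end{lemma}

\begin{proof}
By \eqref{free}, when $M_j(b,a)=1$ each tile in $a$ has just one $j$-successor in $b$. So, starting from $i$, the word $w$ lifts
uniquely along each increasing lattice path. Starting from a tile $i'$, the lifts along the two routes round a unit square end in
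tiles which lie in one orbit and send $0$ to $i'(e_1+e_2)$. These coincide by \eqref{free}. The tile obtained at $l\in[0,m]$ is
therefore independent of the path. These tiles fit together into an unfolded map on $\fp_m$, and Lemma~\ref{glue} applies.
\end{proof}

For $P\in\fP_m$ let $\Om(P)=\{\omega\in\Om\,;\ \omega_{P(0)}\text{ extends }P\}$. The sets $\Om(P)$ with $P(0)=O$ are a base for the
usual compact Hausdorff topology of $\Om$, which does not depend on $O$ \cite[Section 2]{cms}. The uniqueness in (B3) gives
\begin{equation}\label{shift}
\omega_x(m+\cdot)=\omega_{x'},\qquad\text{where } m\in\ZZ^2_+ \text{ and } x'=\omega_x(m).
\end{equation}

\begin{lemma}\label{last}
For every $P\in\fP_m$, $\Om(P)=\Om(t(P))$.
\end{lemma}

\begin{proof}
Equation \eqref{shift} gives $\Om(P)\subseteq\Om(t(P))$. Conversely let $\omega\in\Om(t(P))$. By Lemma~\ref{glue}, the products of $P$
with the restrictions of $\omega_{P(m)}$ to the sets $\fp_n$ fit together into a map on $\fa_+$ which extends $P$.
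By (B3) this map is $\omega_{P(0)}$.
\end{proof}

\begin{theorem}\label{boundary}
The matrices $M_1,M_2$ satisfy {\rm(H0)--(H3)}, and $\cA$ is isomorphic to the full crossed product $C(\Om)\rtimes\G$.
\end{theorem}

\begin{proof}
The four conditions are checked in Subsection~\ref{conditions}. By Lemma~\ref{lift}, the decorated words $u\in\oW_m$ correspond
bijectively to the maps $P\in\fP_m$ with $P(0)=O$. Write $i_u=t(P)$ and $\Om_u=\Om(P)=\Om(i_u)$. For each $m$, the finitely many open
sets $\Om_u$, $u\in\oW_m$, partition $\Om$. If $t(u)=t(v)$, there is a unique $\g_{u,v}\in\G$ taking $i_v$ to $i_u$.
It takes $\Om_v$ to $\Om_u$, so we may put
$$S_{u,v}=\g_{u,v}\Ind_{\Om_v}=\Ind_{\Om_u}\g_{u,v}.$$
Relations \eqref{rela}, \eqref{relb} and \eqref{reld} are immediate. Relation \eqref{relc} holds because $\Om_v$ is the disjoint union of the
sets $\Om_{vz}$, $z\in W_{e_j}$, and $\g_{uz,vz}=\g_{u,v}$ by the uniqueness in Lemma~\ref{lift}. We obtain a nonzero homomorphism
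$\cA\to C(\Om)\rtimes\G$, which is injective by Theorem~\ref{simple}. Its range contains every $\Ind_{\Om_u}$, and hence $C(\Om)$.

Let $\g\in\G$ and $\omega\in\Om$. The sectors given by $\g\circ\omega_O$ and $(\g\omega)_O$ are equivalent, so they have a common vertex
$\g(\omega_O(m))=(\g\omega)_O(n)$. Let $v$ and $u$ correspond to $\omega_O|_{\fp_m}$ and $(\g\omega)_O|_{\fp_n}$.
Then $\omega\in\Om_v$, and $\g i_v=i_u$ by \eqref{shift}. Thus $\g\Ind_{\Om_v}=S_{u,v}$ lies in the range. For fixed $\g$, finitely many
such sets $\Om_v$ cover $\Om$. The sum $F$ of their indicator functions is invertible in $C(\Om)$, so the range contains $\g=(\g F)F^{-1}$.
\end{proof}

\subsection{Verification of (H0)--(H3)}\label{conditions}

The argument for (H3) is that of \cite[Proposition 7.9]{rs}.

\begin{proposition}
Conditions {\rm(H0)}, {\rm(H1)} and {\rm(H3)} hold.
\end{proposition}

\begin{proof}
Restricting a chart to $\fp_{e_j}$ gives (H0). For (H1), use Lemma~\ref{lift} to lift $u$ and $v$ to $P$ and $Q$ with $t(P)=o(Q)$.
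Then $PQ$ spells a word of the required kind. The lift of any such word, starting from $o(P)$, restricts to $P$ and $Q$, and so equals $PQ$.

Given $k\ne0$, choose $l,m$ with $l,l+k\in[0,m]$, a minimal gallery from $C_l$ to $C_{l+k}$, and a chart $g$. By (B1) and (B2) some
chart $g'$ agrees with $g$ on every chamber of the gallery but the last, and differs from it on the last. If $g|_{\fp_m}$ and $g'|_{\fp_m}$
both spelt $k$-periodic words, then $g'=\g g$ on $C_{l+k}$ for some $\g\in\G$, because $g'=g$ on $C_l$.
This $\g$ would fix two vertices of $g(C_{l+k})$ and move the third, contrary to freeness.
\end{proof}

\begin{proposition}
Each of $M_1$ and $M_2$ is irreducible. In particular {\rm(H2)} holds.
\end{proposition}

\begin{proof}
Exchanging the coordinates and negating the types exchanges $M_1$ and $M_2$, so we consider only $M_1$, $1$-successors and $1$-predecessors.
By Lemma~\ref{glue}, a successor or a predecessor of a tile is obtained by attaching two chambers in turn, with $q$ choices for each.
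By \eqref{free}, the $q^2$ successors lie in distinct orbits, and so do the $q^2$ predecessors. Thus all row and column sums of $M_1$ equal $q^2$.

Let $A'$ be the set of letters reachable from a given letter in the graph of $M_1$. The $q^2\#A'$ edges which start in $A'$ end in $A'$, and so
they account for all the edges which end there. Colour a tile red if its orbit is in $A'$, and blue otherwise. Then every tile has the colour of
its successors and of its predecessors. We show in three steps that only one colour occurs, so that $A'=A$.

First, the colour of $i$ depends only on the pair $(i(0),i(e_2))$. Indeed, if $i'$ has the same pair, some chamber on this edge differs from both
$i(C_0)$ and $i'(C_0)$. That chamber extends to a common predecessor of $i$ and $i'$.

Next, the colour depends only on $i(0)$. Consider pairs $(x,y)$ and $(x,y')$ with $y\ne y'$. The vertices $y,y'$ have the same type, so we may
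regard them as points of the projective plane at $x$. Let $z$ be the line through them, and let $y''$ be a third point of $z$. The tiles which send
$(0,e_1,e_2,e_1+e_2)$ to
$$(y'',x,z,y)\qquad\text{and}\qquad(y'',x,z,y')$$
have the same colour, by the first step. Their successors have the pairs $(x,y)$ and $(x,y')$ respectively.

Finally, each edge of $\cB$ has the form $\{i(0),i(e_1)\}$ for some tile $i$, and the successors of $i$ send $0$ to $i(e_1)$. So adjacent vertices
carry the same colour. Since $\cB$ is connected, the proof is complete.
\end{proof}

\end{document}
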